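# Barrier penetration in phase space from real trajectories: closed forms and error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reaction operator of a nonseparable barrier is shown to be a Fermi function of a generator determined by real trajectories. The error is bounded by a prescribed power of $\hbar$, from threshold to a classically finite energy above it, apart from a set of energies of equally small measure. The potential need not be analytic. Motion within the transition state may be chaotic, provided its instability is sufficiently weak compared with that of motion across it. The operator inversion required by the existing nonlinear theory is then carried out in closed form. In two degrees of freedom this gives the Weyl symbol across the boundary of a convex reacting region, with error $O(\hbar)$. In any dimension it gives the reaction probability of a wave packet as an integral along one orbit. The density of transmission eigenvalues is also found.

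## I. Introduction

Classical transmission through a bottleneck is governed by a normally hyperbolic invariant manifold (NHIM), whose stable manifold divides reacting from nonreacting initial conditions [1]. In two degrees of freedom the NHIM is an unstable periodic orbit. In higher dimensions it has dynamics of its own, which can become chaotic as the energy rises [2]. Quantum mechanics blurs the division between the two kinds of initial condition, and the blurring is described by the reaction operator $\hat R=t_{PR}^\dagger t_{PR}$, where $t_{PR}$ is the transmission block of the scattering matrix.

Creagh [3,4] obtained the approximation $\hat R\approx\hat T/(1+\hat T)$, in which $\hat T$ quantises a complex return map. Drew, Creagh and Tew [5] showed that it reproduces the Weyl symbol of $\hat R$ very accurately in a model waveguide. Beyond the harmonic approximation, however, they had to invert $1+\hat T$ numerically, and the complex orbits became harder to follow as the energy increased. They posed the problem of finding a fully semiclassical nonlinear formula, particularly at the boundary of the reacting region, and suggested using an anharmonic generator for $\hat T$.

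In this paper we construct such a generator from real dynamics and use it to solve that problem. The assumptions are given in section II. In section III we bound the difference between the exact reaction operator and a Fermi function of the generator. We also show that, at leading order, the generator is fixed by a simple limit along trajectories that approach the NHIM. Section IV contains the closed forms: Eq. (16) for the Weyl symbol, Eq. (22) for wave packets and Eq. (23) for transmission eigenvalues.

Several ingredients come from earlier work. The Fermi form of $\hat R$, and its derivation by comparing fluxes in a normal form whose transverse part need not be integrable, are due to Creagh [4]. That derivation and the later quantum normal form theory [6,7] start from a power series about the saddle, which in general diverges in more than two degrees of freedom. At a fixed energy above threshold, truncation leaves an error independent of $\hbar$, whereas transmission probabilities respond to changes of order $\hbar$. We replace the series by an exact normal form about the whole transition state, using the deformation method familiar from Sternberg's theorem [8]. Rigorous results for general NHIMs concern resonances, decay of correlations and propagation of coherent states [9,10,11], and our dynamical hypothesis is of the kind used by Dyatlov [9]. We know of no previous error bound for the reaction operator in this setting.

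The chord construction used in section IV is Berry's [12,13], and was made rigorous for smoothed spectral Wigner functions by Hanin and Zelditch [14]. An integrated Airy profile is known for the edge of a Fermi sea [15] and for the harmonic reaction operator [3]. The result here is the uniform expression for a nonlinear barrier, including the terms that carry the effects of tunnelling and of repeated circuits of the periodic orbit.

## II. The reaction operator and the bottleneck

We consider

$$H=\tfrac12\left(p_x^2+|p_y|^2\right)+V(x,y),\qquad y\in\mathbb R^n .$$

The potential is infinitely differentiable, satisfies $V\ge c|y|^2-C$ with $c>0$, and is $O(1+|y|^2)$ together with all its derivatives. For large $|x|$ it either equals a decoupled potential $V_\infty(y)$ or, as in [5], tends to a quadratic one exponentially fast, derivatives included.

An incoming wave on the reactant side is labelled by the function $a(y)$ formed by adding the open transverse modes with their flux-normalised amplitudes. Phases are referred to $x=0$, and $\hat R$ is set to zero on closed modes. An incoming trajectory is labelled by the point $\zeta=(y,p_y)$ at which its decoupled asymptote crosses $x=0$. These points make up the section $\Sigma$.

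We make two assumptions about the classical motion.

* **Normal hyperbolicity.** There is a nondegenerate saddle of index one at energy $E_0$. Its centre manifold continues to energies a little above $E_1$ as an invariant $2n$-dimensional ball $\mathcal M$, covered by canonical coordinates $z$. The restriction $h(z)$ of $H$ has no critical point except its minimum at the saddle, and its level sets are the NHIMs $\mathcal N_E$. Up to constant factors, vectors tangent to $\mathcal M$ grow no faster than $e^{\mu|t|}$. There are also one unstable and one stable direction, with rates between $\lambda_-$ and $\lambda_+$.
* **No recrossing.** For $E_0\le E\le E_1$, the energy shell is divided into reactant and product parts by a compact surface containing $\mathcal N_E$ (at threshold, by the saddle itself). Every trajectory through the rest of this surface runs from one channel to the other. Of the two halves of the stable manifold $W^s$ of $\mathcal M$, one extends into each channel, and likewise for the unstable manifold $W^u$. All these trajectories have nonzero speed in the channels.

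The reacting region of $\Sigma$ is then bounded by the trace $\Gamma$ of $W^s$.

The manifolds $\mathcal M$, $W^s$ and $W^u$ have $l$ continuous derivatives whenever $l\mu<\lambda_-$ [16]. Each estimate below uses only finitely many derivatives. We therefore call a function *smooth* if it has as many as are needed, and a quantity *negligible* if it is $O(\hbar^L)$ with $L$ as large as is needed. Both will be ensured by taking $\mu/\lambda_-$ small. A wave is negligible in a region of phase space if it becomes negligible when a quantised cutoff supported there is applied.

Besides the Weyl calculus [17], we use two standard facts.

* **Transport** [17,18]. Let $(\hat H-E)\Psi=0$, with $\Psi$ bounded by a power of $1/\hbar$. Then $\Psi$ is negligible off the energy shell, and if it is negligible at one point of a trajectory it is so along any finite segment. If a compact bundle of trajectories joins two transverse sections, the flux-normalised amplitudes on them are related by a Fourier integral operator that quantises the Poincaré map. This operator is unitary on the bundle up to negligible error. Its leading amplitude obeys a real transport equation and so has locally constant phase.
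* **Egorov's theorem to second order** [19]. Conjugation by a unitary Fourier integral operator whose leading amplitude has constant phase transforms Weyl symbols classically, with error $O(\hbar^2)$. A canonical transformation of a contractible region has such a quantisation.

Transport also applies to the asymptotic sections. Along trajectories of nonzero asymptotic speed, the coupling and its derivatives decay exponentially in the interaction picture, so the transport equations converge.

Narrow resonances elsewhere in the waveguide could spoil the bound on $\Psi$, but only at rare energies. Let $\Psi_{j,E}$ be the scattering states of unit incoming flux. The spectral theorem, followed by Feynman–Kac comparison with a harmonic channel, gives

$$\int^{E_1}\! dE\sum_j\left\|\frac{\Psi_{j,E}}{\sqrt{1+x^2}}\right\|^2\le 2\pi\hbar\,\mathrm{Tr}\left[\frac{1}{1+x^2}\,e^{E_1-\hat H}\right]\le C\hbar^{-n}. \tag{1}$$

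For any $N$, the integrand is therefore at most $C\hbar^{-n-N}$ outside a set of energies of measure $\hbar^N$. **This exceptional set is excluded from all statements about $\hat R$ below.**

## III. A real generator

### A. Operator version

The main result is as follows. *For each $N$ there is an $\varepsilon>0$, depending only on $N$, $n$ and $\lambda_+/\lambda_-$, such that $\mu\le\varepsilon\lambda_-$ implies*

$$\left\|\hat R(E)-f(\hat K/\hbar)\right\|_{\rm tr}\le C\hbar^N,\qquad f(\xi)=\frac1{1+e^{2\pi\xi}} . \tag{2}$$

*The norm is the trace norm, and the bound is uniform for $E_0-\eta\le E\le E_1$, with $\eta>0$ independent of $\hbar$.* The generator $\hat K=\hat K(E)$ has the following properties.

* It is self-adjoint, with Weyl symbol $K(\zeta)+O(\hbar^2)$. The function $K$ is negative in the reacting region, zero on $\Gamma$ and positive outside. We take it to equal $|\zeta|^2$ far away.
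* For $E>E_0$ its gradient on $\Gamma$ is given by real trajectories. Let $Z(t)$ be the trajectory in full phase space labelled by $\zeta\in\Gamma$, and let $\bar Z(t)$ be the nearest point of $\mathcal N_E$. Let $\delta Z(t)$ be the linearised displacement produced by a change $\delta\zeta$ at fixed energy. Then

$$\nabla K\cdot\delta\zeta=\lim_{t\to\infty}\,[Z(t)-\bar Z(t)]\wedge\delta Z(t), \tag{3}$$

  where $(\mathbf q,\mathbf p)\wedge(\mathbf q',\mathbf p')=\mathbf q\cdot\mathbf p'-\mathbf p\cdot\mathbf q'$.
* At fixed $E>E_0$, $\hat K$ may be replaced by the Weyl quantisation of *any* smooth function with these signs, this gradient on $\Gamma$ and this behaviour far away. The resulting error in $\hat R$ is $O(\hbar)$ in operator norm.

For $n=1$ the motion on $\mathcal M$ is periodic, so $\mu$ can be taken arbitrarily small and (2) holds for every $N$. For $n>1$ the condition on $\mu$ always holds in some interval above threshold that is independent of $\hbar$, because the tangential exponents vanish at the saddle. It also holds for a sufficiently sharp barrier coupled weakly to a chaotic transverse well. The tunnelling operator of [4,5] corresponds to $e^{-2\pi\hat K/\hbar}$.

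### B. Normal form about the whole transition state

Choose a function $q$ that vanishes simply on $W^s$. Since $\mathcal M$ is symplectic, the flow of $q$ is transverse to $W^u$. We can therefore define $p$ by requiring $\{q,p\}=1$ and $p=0$ on $W^u$. Extending $z$ to be constant along the commuting flows of $q$ and $p$ gives canonical coordinates near $\mathcal M$. Invariance of $W^s$ and $W^u$ means that $\partial_pH=0$ at $q=0$ and $\partial_qH=0$ at $p=0$, so

$$H=h(z)+qp\,c(q,p,z),\qquad \lambda(z)\equiv c(0,0,z). \tag{4}$$

Starting from $e^{b(z)}q$ in place of $q$ adds $\dot b$ to $\lambda$. With $z_t$ denoting the motion on $\mathcal M$, the choice $b=\int_0^T(1-t/T)\lambda(z_t)\,dt$ replaces $\lambda$ by its average over a time $T$. We may thus assume $\lambda_-/2\le\lambda\le2\lambda_+$.

We choose signs so that $p>0$ on the reactant half of $W^s$. Then $q>0$ on the product half of $W^u$. This holds for the linearised motion at the saddle, and at higher energies by continuity.

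To simplify (4) we solve $\{G,H\}=Y$ in two cases.

In the first case $Y=\gamma(z)q^jp^{j'}$ with $j\ne j'$. The function $G=g(z)q^jp^{j'}$ is a solution up to terms of higher degree in $(q,p)$ if $\dot g+(j-j')\lambda g=\gamma$. For $j>j'$ we take

$$g(z)=\int_0^\infty\gamma(z_{-t})\exp\left[-(j-j')\int_0^t\lambda(z_{-t'})\,dt'\right]dt, \tag{5}$$

and for $j<j'$ we take minus the corresponding integral over the future. Derivatives of order $l$ of the integrand are $O\big((1+t)^le^{(l\mu-\lambda_-/2)t}\big)$, so $g$ is smooth when $\mu/\lambda_-$ is small. No small denominators occur, whatever the motion on $\mathcal M$.

In the second case $Y$ vanishes to a high order $2m$ on $\mathcal M$. Taylor's formula gives $Y=Y_++Y_-$, with $Y_+$ divisible by $p^m$ and $Y_-$ by $q^m$. We cut both off near the edge of a thin box $|q|,|p|<\epsilon$. With $\phi^t$ the flow of $H$, the function

$$G=\int_{-\infty}^0Y_-\circ\phi^t\,dt-\int_0^\infty Y_+\circ\phi^t\,dt \tag{6}$$

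is an exact solution near $\mathcal M$. Each integration stops when the trajectory leaves the box. Until then $h$ changes only by $O(\epsilon^2)$, so $z$ stays in its chart.

By (4), $|p|$ decreases and $|q|$ increases in the box at a rate of at least $\lambda_-/4$. Derivatives of order $l$ of the flow grow no faster than $e^{3l\lambda_+|t|}$. The integrals (6) can therefore be differentiated $l$ times once $(m-l)\lambda_-/4>3l\lambda_+$.

Canonical transformations generated by the first solution remove from (4), degree by degree, all monomials with $j\neq j'$ and degree below $2m$. The generators contain the factor $qp$, so the form (4) is preserved. We reach $H=F(I,z)+Y$, where $I=qp$ and $Y$ is of order $2m$ and divisible by $qp$.

Each Hamiltonian $H_\tau=F+\tau Y$, $0\le\tau\le1$, has the form (4), so (6) supplies $G_\tau$ with $\{G_\tau,H_\tau\}=Y$. Along the flow in $\tau$ generated by $G_\tau$ we have

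$$\frac{dH_\tau}{d\tau}=Y+\{H_\tau,G_\tau\}=0 .$$

This flow fixes $\mathcal M$ and preserves $q=0$ and $p=0$. It therefore provides coordinates in which

$$H=F(I,z),\qquad F(0,z)=h(z),\qquad \partial_IF(0,z)=\lambda(z) \tag{7}$$

holds exactly, in a neighbourhood of $\mathcal M$ that is independent of $\hbar$.

Quantising the change of coordinates turns $\hat H$ into an operator with symbol $F+O(\hbar^2)$ near $\mathcal M$. Suppose the first term that is not a function of $(I,z)$ is $\hbar^lY$. Using (5) up to degree $2m$, and (6) for the remainder, we find $G$ such that $Y-\{G,F\}$ is a function of $(I,z)$. Conjugation by $\exp(i\hbar^{l-1}\hat G)$ changes the symbol by $-\hbar^l\{G,F\}+O(\hbar^{l+1})$. After finitely many steps the symbol depends only on $(I,z)$, up to a negligible error.

The problem can now be separated at each energy. Since $\partial_IF>0$, near $\mathcal N_E$ we can write

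$$F-E=A(I,z)^2\,[I+k(z)],\qquad A>0 .$$

The operator version is

$$\hat H-E=\hat A^\dagger(\hat I+\hat k)\hat A,\qquad \hat I=\tfrac12(\hat q\hat p+\hat p\hat q). \tag{8}$$

With the classical symbols $A$ and $k$, the error in (8) is $O(\hbar^2)$, because a symmetric product has no term of first order. The error depends only on $(I,z)$, because the Moyal expansion preserves such functions.

Suppose that $(\hat A^\dagger)^{-1}(\hat H-E)\hat A^{-1}-\hat I-\hat k$ has leading symbol $\hbar^lY(I,z)$, which is real. Write $Y=Y(-k,z)+2(I+k)Y_1$. The first part is absorbed by adding $\hbar^lY(-k,z)$ to $k$, and the second by replacing $\hat A$ with $(1+\hbar^l\hat Y_1)\hat A$. Repetition makes the error in (8) negligible near $\mathcal N_E$. The operator $\hat k$ is self-adjoint, acts only on the $z$ degrees of freedom, and has symbol $k+O(\hbar^2)$. We extend this symbol to a confining one without further zeros.

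The construction has finitely many steps. The smoothness that each step requires of its input depends only on the smoothness wanted of its output and on $\lambda_+/\lambda_-$. Working backwards from the desired accuracy fixes $\varepsilon$.

### C. Matching of fluxes

Let $\Psi$ be a scattering state, written in the representation (8), and put $\psi=\hat A\Psi$. The flux across a section is the expectation value of $(i/\hbar)[\hat H,\hat\Theta]$, where $\Theta$ rises from 0 to 1 across it. The flux does not depend on the choice of step, and $\hat A\hat\Theta\hat A^{-1}$ is another such step. Hence the flux of $\Psi$ under $\hat H$ equals that of $\psi$ under $\hat I+\hat k$.

Expand $\psi$ in eigenfunctions of $\hat k$, with eigenvalues $\kappa_j$. Fix a box $|q|,|p|<\epsilon$ in which (8) holds, and a constant $\delta\ll\epsilon^2$. For $|\kappa_j|\le2\delta$ the coefficients satisfy

$$(\hat I+\kappa_j)\psi_j(q)=0 \tag{9}$$

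in the box, up to negligible error. There are $O(\hbar^{-n})$ such coefficients, so their errors can be summed.

Equation (9) is the one-dimensional barrier problem [20]. Its exact solutions are $|q|^{-1/2-i\xi}$ on either half-line, with $\xi=\kappa_j/\hbar$. The outgoing fluxes are $|q||\psi_j(q)|^2$ and the incoming fluxes are $|p||\tilde\psi_j(p)|^2$, where the tilde denotes the momentum representation. For the solution supported on $q>0$, and for $p>0$,

$$p\,|\tilde\psi_j(p)|^2=\frac{e^{-\pi\xi}}{2\pi}\left|\Gamma(\tfrac12-i\xi)\right|^2=\frac{e^{-\pi\xi}}{2\cosh\pi\xi}=f(\xi). \tag{10}$$

The incoming and outgoing amplitudes are thus related by a unitary $2\times2$ matrix, whose reactant-to-product entry has squared modulus $f(\xi)$.

The same relation holds for approximate solutions. After subtracting an exact solution we may suppose that both incoming amplitudes vanish. Flux conservation then makes the outgoing amplitudes negligible. Cutting the solution off to the box therefore gives an approximate eigenfunction of $\hat I$ on the whole line. But $e^{-it\hat I/\hbar}$ is a dilation, and for a compactly supported $\chi$ the Hilbert–Schmidt norm gives

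$$\left\|\chi(\hat q)\,e^{-it\hat I/\hbar}\,\chi(\hat p)\right\|\le C\,(e^{-t}/\hbar)^{1/2}.$$

Taking $t=2\log(1/\hbar)$ shows that the approximate eigenfunction is negligible.

Let $\hat U$ transport amplitudes from a neighbourhood of $\Gamma$ in $\Sigma$ to the section $p=\epsilon/2$, on which $z$ serves as coordinate. We define

$$\hat K=\hat U^\dagger\hat k\,\hat U \tag{11}$$

near $\Gamma$, and extend its symbol so that $|K|>3\delta$ elsewhere. The leading symbol of $\hat A$ is real, so the leading amplitude of $\hat U$ has constant phase. The symbol of $\hat K$ is therefore $K+O(\hbar^2)$, where $K(\zeta)$ is the value of $-I$ on the trajectory labelled by $\zeta$. That trajectory leaves the box along $q>0$, and so reacts, exactly when $K<0$.

To establish (2) we take a normalised incoming amplitude $a$ in each of three spectral subspaces of $\hat K$.

If $\hat K<-\delta$, then $a$ is concentrated on a compact bundle of reacting trajectories. Transport carries all its flux to the product channel, so $\langle a|1-\hat R|a\rangle$ is negligible.

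If $\hat K>\delta$, then $a$ is negligible where $K\le\delta/2$. The components with $|\kappa_j|\le\delta/4$ have negligible incoming amplitudes from both sides, so $\Psi$ is negligible near $\mathcal N_E$. Every other point of the dividing surface lies on a trajectory coming from the reacting region or from the product channel, so $\Psi$ is negligible there too. The transmitted flux can be measured with a step that, on the energy shell, varies only near this surface. Hence $\langle a|\hat R|a\rangle$ is negligible.

If $|\hat K|\le\delta$, the wave enters the box with amplitude $\hat Ua$ from the reactant side and with none from the product side. By (10), the flux leaving along $q>0$ is

$$\langle\hat Ua|f(\hat k/\hbar)|\hat Ua\rangle=\langle a|f(\hat K/\hbar)|a\rangle .$$

The equality holds up to negligible error, because $\hat U$ carries eigenfunctions of $\hat K$ to approximate eigenfunctions of $\hat k$ and $f$ is Lipschitz. The remaining flux leaves along $q<0$. Transport along $W^u$ takes the two parts to the product and reactant channels, where they exhaust the incoming flux. Thus $\hat R$ and $f(\hat K/\hbar)$ have the same quadratic form on this subspace.

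Since $0\le\hat R\le1$, the first two cases show that the self-adjoint operator $\hat R-f(\hat K/\hbar)$ is negligible when applied to either outer subspace. The third case, with polarisation, deals with the remaining block. The difference is therefore negligible in operator norm. Apart from a term of exponentially small trace norm it has rank $O(\hbar^{-n})$, so it is negligible in trace norm as well.

All cutoffs and neighbourhoods can be kept fixed over a short interval of energies, including an interval around $E_0$. Finitely many such intervals cover the range, and (2) follows.

### D. The generator from trajectories

To derive (3), use the coordinates of (7). On $W^s$ we have $q=0$, and the variation $\delta I=p\,\delta q$ is conserved and equals $-\delta K$. The displacement $\delta z$ obeys the tangential linearised equations with bounded forcing, and $\delta p/p$ is obtained from it by one integration. Both are $O(t^2e^{\mu t})$.

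The $(q,p,z)$ components of $Z-\bar Z$ are $(0,p,O(p))$, and $p=O(e^{-\lambda_-t/2})$. Therefore

$$(Z-\bar Z)\wedge\delta Z=-p\,\delta q+o(1)=\delta K+o(1).$$

Returning to Cartesian coordinates changes the left side by $O(p^2|\delta Z|)=O(p)$, which vanishes in the limit. This proves (3).

Differentiating $F(-k,z)=E$ gives $dk=dh/\lambda$ on $\mathcal N_E$. The flow of $K$ on $\Gamma$ is thus a copy of the flow on the NHIM, with a time variable $s$ such that

$$ds=\lambda(z)\,dt . \tag{12}$$

In particular, the period in $s$ of a closed orbit is its normal stability exponent.

Next we use the Fourier representation

$$f(\hat K/\hbar)=\frac{i}{4\pi}\int_{-\infty}^{\infty}\frac{e^{is\hat K/\hbar}}{\sinh[(s+i0)/2]}\,ds, \tag{13}$$

which is checked by summing residues. It is the contour integral used for the harmonic generator in [3,5], written in real time.

It remains to show that only $\Gamma$ and (3) matter at leading order. Let $K_\tau$ interpolate linearly between two admissible functions. Then $\partial_\tau K_\tau=K_\tau^2\,b$, with $b$ smooth and compactly supported. For $\hat L=\hat K_\tau/\hbar$ the Weyl calculus gives

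$$\partial_\tau\hat L=\hbar\big(\hat L\hat b\hat L+O(1)\big)=\hbar\big(\hat L^2\hat b+\hat L[\hat b,\hat L]+O(1)\big),$$

where the bounded term also accounts for the $O(\hbar^2)$ part of the symbol. From (13) and Duhamel's formula,

$$\partial_\tau f(\hat L)=-\frac1{4\pi}\int ds\,\frac{s\,e^{is\hat L}}{\sinh(s/2)}\int_0^1d\nu\;e^{-i\nu s\hat L}\,(\partial_\tau\hat L)\,e^{i\nu s\hat L}. \tag{14}$$

Each power of $\hat L$ standing on the left acts as $-i\partial_s$ on $e^{is\hat L}$ and can be removed by integration by parts. This produces derivatives of the rapidly decreasing function $s/\sinh(s/2)$ and repeated commutators of $\hat b$ with $\hat L$, which are bounded uniformly in $\hbar$. Hence (14) is $O(\hbar)$ in norm, as claimed.

## IV. Closed-form approximations

### A. Weyl symbol

Take $n=1$ and a fixed $E>E_0$. Suppose that $\Gamma$ has positive curvature everywhere, as it does near threshold. The formula needs the following data.

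* The periodic orbit has action $J$ and stability multipliers $e^{\pm\sigma}$. Then $J$ is the area inside $\Gamma$ and, by (12), $\sigma$ is the period of the flow of $K$ on $\Gamma$.
* A point $\zeta$ inside $\Gamma$ and near it is the midpoint of one chord of $\Gamma$. The chord has ends $\zeta_A$ and $\zeta_B$ and cuts off an area $S$. We put $\rho=(3S/2)^{2/3}$ and $X=-\rho/\hbar^{2/3}$.
* The velocity $v$ of the flow of $K$ on $\Gamma$ is known from (3). The short arc from $\zeta_A$ to $\zeta_B$ takes a time $s_0$.

Define

$$B=\frac{2\sqrt2\,\rho^{1/4}}{|v_A\wedge v_B|^{1/2}},\qquad w(s)=\sum_{m=-\infty}^{\infty}\frac{(-1)^m\,e^{-imJ/\hbar}}{2\sinh[(s+m\sigma)/2]} . \tag{15}$$

*Uniformly in a collar of fixed width about $\Gamma$, the Weyl symbol of the exact reaction operator is*

$$
\begin{aligned}
\mathcal W_{\hat R}(\zeta)={}&\int_X^\infty\mathrm{Ai}(X')\,dX'-\hbar^{1/3}B\,\mathrm{Im}\,w(s_0)\,\mathrm{Ai}(X)\\
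&+\hbar^{2/3}\left[\frac{B\,\mathrm{Re}\,w(s_0)}{\sqrt\rho}-\frac1\rho\right]\mathrm{Ai}'(X)+O(\hbar).
\end{aligned}\tag{16}
$$

The function $\rho$ and the coefficients of $\mathrm{Ai}$ and $\mathrm{Ai}'$ are smooth up to $\Gamma$. Outside $\Gamma$, where $\rho<0$, any smooth continuation may be used, since the Airy functions decay there.

To derive (16), recall that a Weyl symbol is bounded pointwise by $2^n$ times the trace norm of its operator. By (2) it is therefore enough to evaluate (13).

We first sum over circuits of $\Gamma$. Choose an even function $\chi$, supported in $|s|<3\sigma/4$, with $\sum_m\chi(s-m\sigma)=1$. For $m\ne0$, the $m$th piece of (13) has the form $e^{im\sigma\hat K/\hbar}f_m(\hat K/\hbar)$, where

$$|f_m(\xi)|\le C_l\,e^{-|m|\sigma/2}(1+|\xi|)^{-l}$$

for every $l$. The eigenvalues $\hbar\xi_j$ of $\hat K$ in $[-\delta,\delta]$ obey the Bohr–Sommerfeld rule

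$$J+\sigma\hbar\xi_j=2\pi\hbar\left(j+\tfrac12\right)+O\big(\hbar^2(1+\xi_j^2)\big).$$

On the corresponding eigenfunctions, $e^{im\sigma\hat K/\hbar}$ equals $(-1)^me^{-imJ/\hbar}$ with error $O(|m|\hbar(1+\xi_j^2))$. The $\xi_j$ have spacing of order one. After weighting by $f_m$ and summing over $j$ and $m$, the error is therefore $O(\hbar)$. The other eigenvalues contribute negligibly. Thus, in trace norm,

$$\hat R=\frac{i}{2\pi}\int\chi(s)\,w(s+i0)\,e^{is\hat K/\hbar}\,ds+O(\hbar). \tag{17}$$

Any part of this integral with $s$ bounded away from zero has a negligible Weyl symbol, except at midpoints of chords of $\Gamma$ whose arcs take such a time $s$. By convexity these midpoints avoid a thin collar. We therefore need only the short-time Weyl symbol of the propagator [12,13],

$$\mathcal W_{\exp(is\hat K/\hbar)}=D\,e^{i\Phi/\hbar}\,[1+O(\hbar s)],\qquad D=\left[\det\tfrac12(1+M)\right]^{-1/2}. \tag{18}$$

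Here $M$ is the stability matrix of the arc of duration $s$ whose chord has midpoint $\zeta$. The phase $\Phi$ is $sK_{\rm arc}$ minus the signed area between arc and chord, and $\partial_s\Phi=K_{\rm arc}$. The amplitude is even in $s$ and the phase is odd, with

$$\Phi=sK(\zeta)+\frac{c_3s^3}{24}+O(s^5),\qquad c_3=v\cdot K''v .$$

On $\Gamma$, $c_3$ is $|v|^3$ times the curvature, so it is positive. The correction in (18) vanishes at the pole of $w$ and contributes $O(\hbar)$.

The stationary points are $s=\pm s_0$, where $\Phi=\mp S$. A smooth odd change of variable [21] therefore gives $\Phi=u^3/3-\rho u$, with $\rho$ as defined above. At $u=\sqrt\rho$ we have $(ds/du)^2=2\sqrt\rho/\partial_s^2\Phi$.

To find $\partial_s^2\Phi$, differentiate $\zeta_A+\zeta_B=2\zeta$ with respect to $s$. This gives $(1+M)\,\partial_s\zeta_A=-v_B$. For a $2\times2$ symplectic matrix, $(1+M)^{-1}=(1+M^{-1})/\det(1+M)$. Using also $M^{-1}v_B=v_A$ and $\nabla K(\zeta_A)\cdot v_A=0$, we obtain

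$$\partial_s^2\Phi=\nabla K(\zeta_A)\cdot\partial_s\zeta_A=\frac{|v_A\wedge v_B|}{\det(1+M)} .$$

The determinant cancels against that in $D$, leaving $D\,ds/du=B$ at both stationary points.

The amplitude of the integrand has a pole of unit residue at $u=0$. Division of its regular part by $u^2-\rho$ [21] gives

$$D\,\frac{ds}{du}\,w=\frac1u+ib_0+b_1u+(u^2-\rho)\,g(u), \tag{19}$$

with $b_0$, $b_1$ and $g$ smooth. Setting $u=\pm\sqrt\rho$ and using $w(-s)=-w(s)^*$, we find

$$b_0=B\,\mathrm{Im}\,w(s_0),\qquad b_1=\frac{B\,\mathrm{Re}\,w(s_0)}{\sqrt\rho}-\frac1\rho .$$

The last term of (19) contributes $O(\hbar)$ after one integration by parts. In the other terms the cutoff can be removed with negligible error. The pole then gives a function of $X$ that has derivative $-\mathrm{Ai}(X)$ and vanishes as $X\to\infty$. The remaining two terms give $-\hbar^{1/3}b_0\mathrm{Ai}(X)$ and $\hbar^{2/3}b_1\mathrm{Ai}'(X)$. This establishes (16).

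Two limits show what the formula contains. On the boundary itself,

$$\mathcal W_{\hat R}=\frac13+2\,\mathrm{Ai}(0)\left(\frac{\hbar}{c_3}\right)^{1/3}\sum_{m\ge1}\frac{(-1)^m\sin(mJ/\hbar)}{\sinh(m\sigma/2)}+O(\hbar^{2/3}), \tag{20}$$

so the symbol oscillates about $1/3$ as successive channels open. At a fixed interior point of the collar,

$$\mathcal W_{\hat R}=1-\left(\frac{8\hbar}{\pi|v_A\wedge v_B|}\right)^{1/2}\mathrm{Im}\left[w(s_0)\,e^{i\pi/4-iS/\hbar}\right]+O(\hbar). \tag{21}$$

The fringes are set by areas cut from the true reacting region, and they are weighted, through $w$, by the instability of the periodic orbit.

### B. Wave packets

Coherent states $|\zeta\rangle$ on $\Sigma$ give a representation that needs no convexity and applies for every $n$. Follow the orbit $\zeta_s$ of $K$ from $\zeta$, using the coordinates $\alpha=(y+ip_y)/\sqrt2$. Let $d=\alpha_s-\alpha_0$, and let $S_s=\oint p_y\cdot dy$ be taken along the orbit and back along its chord. Write the linearised flow as $\delta\alpha_s=P\,\delta\alpha_0+Q\,\delta\bar\alpha_0$, where bars now denote complex conjugates, and define

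$$\mathcal C(s)=\frac{1}{\sqrt{\det\bar P}}\exp\left[\frac{i}{\hbar}\big(S_s-sK(\zeta)\big)-\frac{|d|^2-\bar d\cdot Q\bar P^{-1}\bar d}{2\hbar}\right].$$

The root is continued from 1 at $s=0$. *For $|K(\zeta)|\le\delta$, and uniformly in energy through threshold,*

$$\langle\zeta|\hat R|\zeta\rangle=\frac12+\frac1{2\pi}\int_0^\infty\frac{\mathrm{Im}\,\mathcal C(s)}{\sinh(s/2)}\,ds+O(\hbar^{1/2}). \tag{22}$$

For $|K(\zeta)|>\delta$ the probability differs negligibly from its classical value of 0 or 1.

The function $\mathcal C(s)$ is the overlap of $|\zeta\rangle$ with the Gaussian that evolves from it under the quadratic expansion of $K$ about $\zeta_s$. If the stability matrix is $O(e^{\mu's})$, that Gaussian differs in norm from $e^{-is\hat K/\hbar}|\zeta\rangle$ by at most $C\hbar^{1/2}s\,e^{3\mu's}$. This is the standard estimate obtained by applying Duhamel's formula to the cubic remainder [22].

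On $\Gamma$ the flow is that of the NHIM with the change of time (12), so $t\le2s/\lambda_-$. Displacements off $\Gamma$ add a forcing proportional to the conserved quantity $\delta K$. The stability matrix is therefore $O\big((1+s)^2e^{2\mu s/\lambda_-}\big)$. By continuity over a long fixed time, followed by iteration, any $\mu'>2\mu/\lambda_-$ serves on the invariant set $|K|\le\delta$ when $\delta$ and $\eta$ are small.

We may suppose $\varepsilon<1/12$, so that $\mu'$ can be chosen with $3\mu'<1/2$. The error is then integrable against the kernel of (13) over all times, and (22) follows. The exponential decay of that kernel is what allows a single orbit to be used even when it is chaotic.

### C. Transmission eigenvalues

Let $n\ge2$ and $E>E_0$, and suppose that periodic orbits have measure zero in $\mathcal N_E$. Denote the classical flux by $N_{\rm cl}(E)=(2\pi\hbar)^{-n}\int_{h\le E}dz$, and let $\bar\lambda$ be the microcanonical average over $\mathcal N_E$ of the normal Lyapunov exponent. *On any fixed interval inside $0<T<1$, the eigenvalues $T$ of $\hat R$ have the asymptotic density*

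$$\varrho(T)\sim\frac{\hbar\bar\lambda}{2\pi}\,\frac{N_{\rm cl}'(E)}{T(1-T)} . \tag{23}$$

Under this condition on periodic orbits, the two-term Weyl law [17] states that the number of eigenvalues of $\hat K/\hbar$ in a fixed interval of length $\Delta\xi$ is

$$\frac{\hbar}{(2\pi\hbar)^n}\left[\Delta\xi\int\delta(K)\,d\zeta+o(1)\right].$$

The Poincaré map preserves volume and $dk=dh/\lambda$, so the integral equals $\int\lambda(z)\,\delta(E-h)\,dz$. By Birkhoff's theorem $\lambda(z)$ can be replaced here by its time average, which is the normal Lyapunov exponent. Finally, $T=f(\xi)$ gives $|d\xi|=dT/[2\pi T(1-T)]$, and (2) transfers the count to $\hat R$.

The number of eigenvalues of $\hat K$ in any interval of length $\hbar$ near zero is $O(\hbar^{1-n})$, and $f(1-f)$ decays exponentially. We may therefore sum over all eigenvalues to obtain the shot noise,

$$\mathrm{Tr}\,\hat R(1-\hat R)\sim\frac{\hbar\bar\lambda}{2\pi}\,N'_{\rm cl}(E). \tag{24}$$

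For a quadratic saddle, (23) and (24) follow from the known transmission probabilities [23], with $\bar\lambda$ the barrier frequency. They show that the mean normal Lyapunov exponent takes over this role in a nonlinear bottleneck, whether the motion on the NHIM is regular, mixed or chaotic.

## V. Conclusions

The exact reaction operator agrees with a Fermi function of a real generator to a prescribed order in $\hbar$, over an energy range that includes threshold and does not shrink with $\hbar$. Above threshold, the leading approximation needs only the boundary of the reacting region and the limit (3). These data give the Weyl symbol across that boundary, and the reaction probability of a wave packet, without complex orbits or numerical inversion.

The results have limitations. The errors are absolute, so they do not resolve exponentially small probabilities or the fringes seen in the deep tunnelling regime in [5]. Equation (16) is restricted to two degrees of freedom and to a collar about a convex boundary, although (17) holds without convexity and (22) holds in any dimension. We have not computed the constant $\varepsilon$, and no numerical comparison has been made.

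The main open question concerns transition states whose internal instability is comparable with their normal instability. The boundary of the reacting region may then have few derivatives, and the construction of section III no longer applies. It would be of interest to know at what ratio of the two rates the law (23) first fails.
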